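\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Higgs couplings of Weyl dilaton models and the exclusion of dilaton dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yan have proposed that the 125 GeV boson ($H_{125}$) may be mostly the dilaton of a model with gauged scale symmetry, and that Higgs pair production at the High Luminosity LHC will decide the matter. We show that existing data already decide it. Keeping the $\hat R^2$ term and the mixing with the Weyl vector, we prove at tree level that the dilaton fraction of $H_{125}$ is at most $1-\kappa_V^2/(1+v^2/6M_P^2)$, for any number of singlets and any potential. The ATLAS signal strength then limits this fraction to 11\% at 95\% CL. The limit is 24\% if the fermion, gluon and photon couplings are left free. We trace the earlier conclusion to the form used for the $W$ mass term. For models that are even in each singlet and whose other scalars are heavy, we also determine exactly which multi-Higgs couplings can occur. The Higgs potential is a perfect square in $m_W^2(h)$, which gives $\kappa_{2V}=\kappa_V\kappa_{3h}$. The only further condition is that certain Hankel matrices of couplings be positive semidefinite, with rank at most the number of singlets. Its first consequence is the optimal bound $\kappa_{4h}\le\kappa_{3h}^2-\frac{16}{3}(\kappa_V^2-\kappa_{2V})^2/(1-\kappa_V^2)$, which one singlet saturates.
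\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) and General Relativity each contain a mass scale that they do not explain. Since the discovery of $H_{125}$ \cite{discovery}, the field responsible for the electroweak scale has been open to direct study. Theories in which both scales have a common origin can therefore be tested at the LHC.

Gauged scale symmetry, which goes back to Weyl and Dirac \cite{Weyl,Dirac}, is one such origin. Cheng applied it to the electroweak theory \cite{Cheng}, and a singlet scalar, the dilaton, was added later \cite{Nishino,GhilenceaLee}. Ghilencea showed that quadratic gravity in Weyl geometry reduces to Einstein gravity with a massive vector, and embedded the SM in it \cite{Ghilencea1,Ghilencea2}. Tang and Wu gave the Einstein frame action for several scalars \cite{TangWu}.

Wu and Yan compared a model of this kind, with one singlet and one doublet, with Higgs data \cite{WuYan}. They distinguished a trigonometric scalar scenario (TSS) and a hyperbolic one (HSS). In each they found allowed regions which they identified as dilaton-dominant, and they concluded that Higgs pair production at the High Luminosity LHC (HL-LHC) can confirm or exclude this possibility. They also suggested that singlet couplings to new fermions could reopen a region disfavoured by the Yukawa measurements. A second singlet has recently been added to describe inflation \cite{Hybrid}.

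Singlet extensions without Weyl symmetry are well studied, and it is standard that mixing with a singlet rescales the Higgs couplings by a cosine. Buchalla, Cat\`a, Celis and Krause integrated out one heavy $Z_2$ singlet and obtained the leading multi-Higgs couplings \cite{Buchalla}. Their work is the closest to our Sections III and V. The one-singlet matching has since been refined \cite{Dawson,Ge,Dittmaier}, and its geometric formulation is given in Refs.~\cite{AJM,Cohen}.

In this work we settle the question of Ref.~\cite{WuYan} for a class of models that includes those analysed in Refs.~\cite{WuYan,Hybrid}. We define the dilaton fraction in a Weyl invariant way and bound it by the $hWW$ coupling. The bound holds for any number of singlets, any potential, any non-minimal couplings and any singlet vacuum expectation values (VEVs), including Planckian ones. With present data it excludes dilaton dominance, also when the singlets couple to new fermions. We then find necessary and sufficient conditions on the whole tower of $h^nVV$ and $h^n$ couplings produced by $N$ heavy singlets with an even Lagrangian. To our knowledge this classification is new even without Weyl symmetry.

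Section II introduces the model and proves the bound on the dilaton fraction. Section III derives the couplings in each scenario, and Section IV compares them with data. Section V classifies the Higgs potentials. Section VI contains the discussion and conclusions.

\section{The dilaton model and its physical fields}

We take the doublet $\phi$, with $H^2=2\phi^\dagger\phi$, and $N$ real singlets $\Phi_i$. With signature $(+,-,-,-)$, the Lagrangian is
\begin{equation}
\begin{aligned}
{\cal L}={}&\frac{\hat R^2}{4!\,\xi^2}-\frac{\hat C_{\mu\nu\rho\sigma}^2}{\eta^2}-\frac{F_{\mu\nu}^2}{4g_s^2}
-\frac12\left(\beta_{ij}\Phi_i\Phi_j+\gamma H^2\right)\hat R\\
&+\frac12\zeta_{ij}\hat\nabla_\mu\Phi_i\hat\nabla^\mu\Phi_j+|\hat\nabla_\mu\phi|^2-V_4(H,\Phi)+{\cal L}_{\rm rest}\,.
\end{aligned}
\label{L}
\end{equation}
Here $F_{\mu\nu}$ is the field strength of the Weyl vector $\omega_\mu$, and
\begin{equation}
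\hat R=R-6(\omega_\mu\omega^\mu+\nabla_\mu\omega^\mu)\,,\qquad
\hat C_{\mu\nu\rho\sigma}^2=C_{\mu\nu\rho\sigma}^2+6F_{\mu\nu}^2\,,\qquad
\hat\nabla_\mu=D_\mu-\omega_\mu\quad\text{on scalars},
\end{equation}
where $D_\mu$ is the SM covariant derivative. The action is invariant under $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$, $\omega_\mu\to\omega_\mu-\partial_\mu\ln\Omega$, $(\phi,\Phi_i)\to\Omega^{-1}(\phi,\Phi_i)$. The term ${\cal L}_{\rm rest}$ contains the SM gauge, fermion and Yukawa terms, none of which involves $\omega_\mu$ \cite{Hayashi,Ghilencea2}.

The potential $V_4$ is homogeneous of degree four and otherwise arbitrary, and $\beta_{ij}$ and $\gamma$ may have any sign. The constant matrix $\zeta$ is positive semidefinite. Singlets without a kinetic term are auxiliary fields. Ref.~\cite{WuYan} has $N=1$ and $\zeta=1$, while the model analysed in Ref.~\cite{Hybrid} has $N=2$ and $\zeta$ of rank one.

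We reach the Einstein frame as in Refs.~\cite{Ghilencea1,Ghilencea2,TangWu}. The $\hat R^2$ term is equivalent to $-\frac12u\hat R-\frac32\xi^2u^2$, where $u$ is an independent field with equation of motion $u=-\hat R/6\xi^2$. The coefficient of $-\hat R/2$ and the full potential are then
\begin{equation}
\Theta^2=u+\beta_{ij}\Phi_i\Phi_j+\gamma H^2\,,\qquad V=V_4+\frac32\xi^2u^2\,.
\label{Theta}
\end{equation}
The case $\xi=\infty$, in which $u=0$, is included throughout. Attractive gravity requires $\langle\Theta^2\rangle>0$, so we may fix the Weyl gauge by setting $\Theta^2$ to a constant $f^2$. We also take the electroweak unitary gauge and write $L=\sqrt6 f$. Up to a total derivative,
\begin{align}
{\cal L}&=-\frac{f^2}{2}R+\frac12{\cal K}(\omega)-V
+\frac{g^2H^2}{4}\Big(W^+_\mu W^{-\mu}+\frac{Z_\mu Z^\mu}{2\cos^2\theta_W}\Big)
-\frac Hv\sum_\psi m_\psi\bar\psi\psi+\cdots,\label{LE}\\
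{\cal K}(\omega)&=(\partial_\mu H-\omega_\mu H)^2
+\zeta_{ij}(\partial_\mu\Phi_i-\omega_\mu\Phi_i)(\partial^\mu\Phi_j-\omega^\mu\Phi_j)
+L^2\omega_\mu\omega^\mu\,.\label{Kin}
\end{align}
The omitted terms contain no scalars. The $W$ mass fixes $\langle H\rangle=v=246$ GeV, and we write $\langle\Phi_i\rangle=w_i$.

The vector mixes with the scalars in Eq.~\eqref{Kin}. Completing the square gives
\begin{equation}
{\cal K}(\omega)={\cal K}(\bar\omega)+K\,(\omega_\mu-\bar\omega_\mu)^2\,,\qquad
K=L^2+H^2+\zeta_{ij}\Phi_i\Phi_j\,,\qquad \bar\omega_\mu=\frac{\partial_\mu K}{2K}\,.
\label{square}
\end{equation}
Since $\bar\omega_\mu$ is a gradient, the massive field $\omega_\mu-\bar\omega_\mu$ has field strength $F_{\mu\nu}$. It appears only quadratically, so it is absent from tree amplitudes of the other particles, whatever its mass. The exact scalar kinetic term is therefore $\frac12{\cal K}(\bar\omega)$.

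Two points should be noted.
\begin{itemize}
\item The first term of Eq.~\eqref{LE} is the only Einstein term, so $f$ is the reduced Planck mass $M_P$ and
\begin{equation}
\epsilon\equiv v/L\simeq4\times10^{-17}\,.
\end{equation}
A further scalar introduced to supply the Planck mass is just one more $\Phi_i$. We nevertheless keep $\epsilon$ arbitrary in this section.
\item For finite $\xi$ the gauge condition eliminates $u$, and the Lagrangian of Ref.~\cite{WuYan} has two neutral scalars. That paper instead takes $\Theta^2$ to be a fixed linear combination of $\Phi^2$ and $H^2$, which leaves one. By Eq.~\eqref{Theta}, this is the $\xi=\infty$ theory with redefined $\beta$, $\gamma$ and $V_4$. We treat both cases.
\end{itemize}

Let $h$ be a canonically normalized scalar mass eigenstate, along which $\delta H=e_Hh$ and $\delta\Phi_i=e_ih$. To first order $\bar\omega_\mu=\varpi\,\partial_\mu h$, with $\varpi=(ve_H+\zeta_{ij}w_ie_j)/\langle K\rangle$. The three terms of ${\cal K}(\bar\omega)$ contribute to the normalization of $h$ the non-negative amounts
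\begin{equation}
P_H=(e_H-\varpi v)^2\,,\quad
P_D=\zeta_{ij}(e_i-\varpi w_i)(e_j-\varpi w_j)\,,\quad
P_\omega=L^2\varpi^2\,,\qquad P_H+P_D+P_\omega=1\,.
\label{shares}
\end{equation}
The last term of Eq.~\eqref{Kin} equals $6(\hat\nabla\Theta)^2$, so each of the three terms is Weyl covariant and the split is gauge independent. We call $P_H$ the doublet fraction and $P_D$ the dilaton fraction. Without gravity they are the usual squared mixing coefficients. The state is dilaton-dominant if $P_D>P_H$.

All masses in Eq.~\eqref{LE} are proportional to $H$. Choosing the sign of $h$ so that $e_H\ge0$, we have
\begin{equation}
\kappa_W=\kappa_Z=\kappa_f=e_H\equiv\kappa_V\,.
\label{universal}
\end{equation}
Now write $\kappa_V=(e_H-\varpi v)+\epsilon\,L\varpi$. The Cauchy--Schwarz inequality gives $\kappa_V^2\le(1+\epsilon^2)(P_H+P_\omega)$, and also $|L\varpi|\le1$. Hence
\begin{equation}
\boxed{\;P_D\le1-\frac{\kappa_V^2}{1+\epsilon^2}\,,\qquad \big|\sqrt{P_H}-\kappa_V\big|\le\epsilon\,.\;}
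\label{main}
\end{equation}
No property of $V_4$, $\beta_{ij}$, $\gamma$, $\xi$ or $w_i$ has been used. A dilaton-dominant state has $P_H<1/2$, and so $\kappa_V<1/\sqrt2+\epsilon$. Moreover $\kappa_V^2\le1+\epsilon^2$ in every scenario.

The definition of $\varpi$ can be written as $L^2\varpi=v(e_H-\varpi v)+\zeta_{ij}w_i(e_j-\varpi w_j)$. A second use of the Cauchy--Schwarz inequality gives
\begin{equation}
P_\omega\le(v^2+\zeta_{ij}w_iw_j)/L^2\,.
\label{Pomega}
\end{equation}
For VEVs far below $f$ the bound \eqref{main} is thus saturated, with $P_D=1-\kappa_V^2$.

\section{Higgs couplings in the scenarios of the model}

In this section $V_4$ is a quartic polynomial and the Lagrangian is even in each $\Phi_i$. For $N=1$ evenness is automatic. We take $\kappa_V>0$ and assume that any other scalar with a VEV is heavy. Finite masses are treated in Section V. In terms of the canonical field $h$, the couplings are defined by
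\begin{equation}
\begin{aligned}
y(h)&\equiv\frac{H^2}{v^2}-1=\frac{m_W^2(h)}{m_W^2}-1=2\kappa_V\frac hv+\kappa_{2V}\frac{h^2}{v^2}+\cdots,\\
V(h)-V(0)&=m_h^2v^2\Big(\frac{h^2}{2v^2}+\kappa_{3h}\frac{h^3}{2v^3}+\kappa_{4h}\frac{h^4}{8v^4}+\cdots\Big)\,.
\end{aligned}
\label{kappas}
\end{equation}

At tree level and two-derivative order, the heavy and auxiliary fields are eliminated by making $V$ stationary at fixed $H$ \cite{Cohen}. Derivative corrections to this solution first affect the action at four derivatives. Singlets with $w_i=0$ stay at zero. In the remaining variables $H^2$, $\Phi_i^2$ and $u$, the potential is quadratic and the gauge condition is linear. The stationarity conditions are therefore linear, and their solution has the form
\begin{equation}
\Phi_i^2=w_i^2\,(1+q_i\,y)
\label{valley}
\end{equation}
with real constants $q_i$. For $N=1$ and $\xi=\infty$, Eq.~\eqref{valley} is the gauge condition itself and involves no approximation.

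Along this line $V$ is quadratic in $y$ and stationary at $y=0$. Matching the Higgs mass gives
\begin{equation}
V(h)-V(0)=\frac{m_h^2v^2}{8\kappa_V^2}\,y(h)^2\,.
\label{Vsquare}
\end{equation}
Every self-coupling is thus fixed by the couplings to weak bosons. The cubic term gives, for any $f$,
\begin{equation}
\boxed{\;\kappa_{2V}=\kappa_V\,\kappa_{3h}\,.\;}
\label{sumrule}
\end{equation}

It remains to find $y(h)$. Evenness makes $\zeta$ diagonal, and we rescale its entries to $0$ or $1$. Let $x_A$ run over $H$, the singlets with $\zeta_{ii}=1$, and the constant $x_\omega=L$. Each satisfies $x_A^2=w_A^2(1+q_Ay)$, where $(w_H,q_H)=(v,1)$ and $(w_\omega,q_\omega)=(L,0)$. Then $K=\sum_Ax_A^2=\langle K\rangle(1+q_*y)$, with $q_*=\sum_Aw_A^2q_A/\langle K\rangle$. By Eqs.~\eqref{Kin} and \eqref{square}, $dh^2$ is the sum over $A$ of the squares of
\begin{equation}
dx_A-x_A\frac{dK}{2K}
=\frac{x_A}{2}\Big(\frac{q_A}{1+q_Ay}-\frac{q_*}{1+q_*y}\Big)dy
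=\frac{w_A\,(q_A-q_*)\,dy}{2\sqrt{1+q_Ay}\;(1+q_*y)}\,.
\end{equation}
At $y=0$ we have $dy=2\kappa_V\,dh/v$, and these squares give the fractions \eqref{shares}, with $P_D=\sum_iP_i$. Therefore
\begin{equation}
I(y)\equiv\Big(\frac{2\kappa_V}{v}\frac{dh}{dy}\Big)^2=\frac1{(1+q_*y)^2}\sum_A\frac{P_A}{1+q_Ay}\,,\qquad
P_A=\frac{\kappa_V^2w_A^2}{v^2}(q_A-q_*)^2\,.
\label{exact}
\end{equation}
This is exact in $f$, and $\sum_AP_A=1$ determines $\kappa_V$.

We now let $\epsilon\to0$. Since $P_\omega\le1$, we have $|q_*|\le\epsilon/\kappa_V$ for all VEVs. The prefactor in Eq.~\eqref{exact} thus tends to one, and $P_H\to\kappa_V^2$. For the term $A=\omega$ there are two cases.
\begin{itemize}
\item If all singlets in the sum have $w_i^2\le vL$, then $P_\omega\le\epsilon^2+N\epsilon$ by Eq.~\eqref{Pomega}, and the term vanishes.
\item Otherwise one of them has $|q_i|\le(\epsilon+\sqrt\epsilon)/\kappa_V$, because $P_i\le1$. Its term merges with that of $\omega$, and we absorb $P_\omega$ into its $P_i$.
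\end{itemize}
In both cases
\begin{equation}
I(y)=\frac{\kappa_V^2}{1+y}+\sum_{i=1}^N\frac{P_i}{1+q_iy}\,,\qquad P_i\ge0\,,\qquad\sum_{i=1}^NP_i=1-\kappa_V^2\,.
\label{I}
\end{equation}

To read off the couplings, expand $I(y)=\sum_n(-1)^nM_ny^n$, where $M_0=1$, and put $\sigma=2\kappa_Vh/v$. Then
\begin{equation}
\Big(\frac{dy}{d\sigma}\Big)^2=\frac1I=1+M_1y-(M_2-M_1^2)y^2+\cdots,\qquad
y=\sigma+\frac{M_1}{4}\sigma^2-\frac{M_2-M_1^2}{6}\sigma^3+\cdots.
\end{equation}
Inserting this in Eqs.~\eqref{kappas} and \eqref{Vsquare} gives
\begin{equation}
\kappa_{2V}=\kappa_V^2M_1\,,\qquad\kappa_{3h}=\kappa_VM_1\,,\qquad
\kappa_{4h}=\kappa_{3h}^2-\frac{16}{3}\kappa_V^2\,(M_2-M_1^2)\,.
\label{kM}
\end{equation}

We apply these results to the one-scalar model of Ref.~\cite{WuYan}, where $\beta\Phi^2+\gamma H^2=f^2$, taking $0<w\ll f$. In this model
\begin{equation}
q=-\frac{\gamma v^2}{\beta w^2}\,,\qquad\frac{P_D}{P_H}=\frac{q^2w^2}{v^2}\,,\qquad
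M_1=P_H+P_Dq\,,\qquad M_2-M_1^2=P_HP_D(1-q)^2\,.
\label{one}
\end{equation}
Since $f^2=\beta w^2(1-q)>0$, there are three scenarios with $\gamma\neq0$. The TSS has $\beta,\gamma>0$ and $q<0$. The first hyperbolic scenario, HSS1, has $\beta>0>\gamma$ and $0<q<1$. The second, HSS2, has $\gamma>0>\beta$ and $q>1$. The two hyperbolic scenarios are inequivalent, because only $H$ gives mass to the $W$.

The parameters of Ref.~\cite{WuYan} are $\chi=1-\gamma/\beta$ and $s^2=|\gamma|v^2/f^2$. In the TSS,
\begin{equation}
q=-\frac{s^2}{1-s^2}\,,\qquad\frac{w^2}{v^2}=(1-\chi)\frac{1-s^2}{s^2}\,,
\end{equation}
and HSS1 follows from $s^2\to-s^2$. The couplings are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|c|}\hline
 & TSS ($\chi<1$) & HSS1 ($\chi>1$)\\\hline\hline
$\kappa_V^2=\kappa_f^2=1-P_D$ & $\dfrac{1-s^2}{1-\chi s^2}$ & $\dfrac{1+s^2}{1+\chi s^2}$\\\hline
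$\kappa_{2V}=\kappa_V\kappa_{3h}$ & $\dfrac{1-2s^2+\chi s^4}{(1-\chi s^2)^2}$ & $\dfrac{1+2s^2+\chi s^4}{(1+\chi s^2)^2}$\\\hline
$\kappa_{3h}^2-\kappa_{4h}$ & $\dfrac{16\,(1-\chi)s^2}{3\,(1-\chi s^2)^3}$ & $\dfrac{16\,(\chi-1)s^2}{3\,(1+\chi s^2)^3}$\\\hline
\end{tabular}
\caption{Couplings of the canonically normalized Higgs boson. They replace Tables II and III of Ref.~\cite{WuYan}.}
\label{tab}
\end{table}

These couplings differ from those of Ref.~\cite{WuYan}, and the difference can be located. In the TSS that paper writes $H=(f/\sqrt\gamma)\sin\theta$ and expands in $\theta'=f\theta/\sqrt\gamma$, whose kinetic term carries the factor $1-\chi\sin^2\theta$. Its entries for $m_W$, $\kappa_V$ and $\kappa_{2V}$ are the Taylor coefficients of
\begin{equation}
m_W^2=\frac{g^2}{4}\,\theta'^2\,(1-\chi\sin^2\theta)\,,
\end{equation}
as two differentiations confirm. This would be the mass if $\theta'$ were the modulus of a doublet with that kinetic factor. The Lagrangian instead gives $m_W^2=g^2f^2\sin^2\theta/4\gamma$, because the singlet is neutral.

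The line $\chi=0$ provides an independent check. There the scalars span a round four-sphere, as in the minimal composite Higgs model. The known couplings of that model are $\kappa_V=\sqrt{1-s^2}$ and $\kappa_{2V}=1-2s^2$ \cite{MCHM}. They agree with Table~\ref{tab}, whereas Ref.~\cite{WuYan} obtains $\kappa_V=\kappa_{2V}=1$ on this line.

\section{LHC constraints on the dilaton dominance}

We assume, as Ref.~\cite{WuYan} does, that the signal at 125 GeV is a single state. We use published measurements, treat their errors as Gaussian, and quote the lower ends of two-sided 95\% intervals. No new fit is performed.

Consider the general model \eqref{L}. By Eq.~\eqref{universal}, all production rates and all partial widths into SM particles scale as $\kappa_V^2$. If $B$ is the branching ratio into new states, every signal strength equals $\mu=\kappa_V^2(1-B)$. Equation~\eqref{main} then gives $P_D\le1-\mu$, up to negligible terms. ATLAS measures $\mu=0.990^{+0.053}_{-0.051}$ \cite{ATLAS26}, so
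\begin{equation}
\boxed{\;\kappa_V^2>0.89\,,\qquad P_D<0.11\qquad(95\%\ \text{CL}).\;}
\label{limit}
\end{equation}
Dilaton dominance requires $\mu<1/2$, which is more than nine quoted errors below the measurement. Even if $f$ were treated as a free parameter, $P_D>1/2$ would require $\epsilon^2>0.78$, that is $f<114$ GeV.

Singlet couplings to new fermions do not change this conclusion. They can alter $\kappa_f$ and the effective gluon and photon couplings, but they leave Eq.~\eqref{main} intact at tree level. With these couplings free and $B=0$, ATLAS finds $\kappa_W=1.05\pm0.06$ and $\kappa_Z=0.99\pm0.06$ \cite{ATLAS22}. A model with $B>0$ has the same on-shell rates as one with $B=0$ and every $\kappa$ multiplied by $\sqrt{1-B}$. Lower limits from this fit therefore hold for any $B$. The smaller of the two values gives
\begin{equation}
\kappa_V^2>0.76\,,\qquad P_D<0.24\qquad(95\%\ \text{CL}),
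\end{equation}
and lies 4.7 quoted errors above $1/\sqrt2$.

Ref.~\cite{WuYan} identifies dilaton dominance through the condition $w<v$ on the VEVs. By Eq.~\eqref{one}, $P_D/P_H=(\gamma/\beta)^2v^2/w^2$, so this condition measures the composition of $H_{125}$ only when $|\gamma|=|\beta|$. The three regions singled out in that paper have the following status.
\begin{itemize}
\item In the TSS with $\chi=0$ we have $P_D=s^2$. The window $1/\sqrt2<s\le0.87$, proposed as the target for the HL-LHC, is dilaton-dominant and is excluded. Equation~\eqref{limit} requires $s<0.34$.
\item In the TSS with $s<0.2$ and $w<v$ we have $P_D<q^2<0.002$. This region is allowed, but $H_{125}$ is almost a pure doublet in it.
\item In HSS1, $w<v$ implies $P_D/P_H<q^2<1$, so the state is always doublet-dominant. At the benchmark $s=0.27$ of Ref.~\cite{WuYan}, $P_D<0.005$.
\end{itemize}

Pair production does carry information on $w$. Equations~\eqref{kM} and \eqref{one} give
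\begin{equation}
\kappa_{3h}=\kappa_V^3+{\rm sgn}(q)\,(1-\kappa_V^2)^{3/2}\,\frac vw\,,
\label{k3}
\end{equation}
which is the trilinear coupling of the ordinary singlet model \cite{Buchalla}. For $\kappa_V<1$, the condition $w<v$ is thus equivalent to $|\kappa_{3h}-\kappa_V^3|>(1-\kappa_V^2)^{3/2}$. If $w\ge v$, Eq.~\eqref{limit} implies $0.80<\kappa_{3h}\le1$, so a value outside this range would establish $w<v$ within the model. The precision expected at the HL-LHC is about 30\% \cite{HL}. On the other hand, all couplings tend to their SM values as $q\to0$ at fixed $w$. No coupling measurement that agrees with the SM can therefore exclude $w<v$.

The sum rule \eqref{sumrule} offers a more sensitive test. The ATLAS and CMS combination gives $-0.71<\kappa_{3h}<6.1$ and $0.73<\kappa_{2V}<1.3$ at 95\% CL \cite{HH}. Together with Eq.~\eqref{limit}, the second interval translates into $0.7\lesssim\kappa_{3h}\lesssim1.4$. This range is only indicative, because the published interval fixes the other couplings to their SM values.

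\section{Scalar potentials and multi-Higgs couplings}

We now determine all the Higgs potentials and couplings that can arise under the assumptions of Section III, in the limit $\epsilon\to0$.

For any series $y(h)$ with $\kappa_V>0$, the definition of $I(y)$ in Eq.~\eqref{exact} yields numbers $M_n$. Each $M_n$ is fixed by the $h^kVV$ couplings with $k\le n+1$. Define
\begin{equation}
\nu_n=M_n-\kappa_V^2\,,\qquad{\cal H}_n=(\nu_{j+k})_{j,k=0}^n\,.
\end{equation}
The result is the following.

\medskip
\noindent\emph{A pair $y(h)$, $V(h)$ with $\kappa_V>0$ and $m_h^2>0$ arises from a model with at most $N$ singlets if and only if Eq.~\eqref{Vsquare} holds and every Hankel matrix ${\cal H}_n$ is positive semidefinite with rank at most $N$. Here the limit $w_i/v\to\infty$ of a singlet VEV is allowed, and the constant $V(0)$ is ignored.}
\medskip

To prove necessity, expand Eq.~\eqref{I}. This gives
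\begin{equation}
\nu_n=\sum_{i=1}^NP_i\,q_i^n\,.
\label{moments}
\end{equation}
Thus ${\cal H}_n$ is the sum of the $N$ positive semidefinite matrices $(P_i\,q_i^jq_i^k)_{j,k}$, each of rank at most one.

To prove sufficiency we use Hamburger's theorem: a real sequence whose Hankel matrices are all positive semidefinite is the moment sequence of a positive measure on the real line \cite{Schmudgen}. Let $d\nu$ be such a measure. Since ${\cal H}_N$ is singular, some nonzero real polynomial $p$ of degree at most $N$ has $\int p^2d\nu=0$. The measure is then supported on the zeros of $p$. Hence Eqs.~\eqref{moments} and \eqref{I} hold with at most $N$ positive weights $P_i$.

We must construct a Lagrangian with these $P_i$ and $q_i$. Suppose first that no $q_i$ vanishes. Take $\zeta=1$, $w_i=v\sqrt{P_i}/(\kappa_V|q_i|)$ and
\begin{equation}
V=\frac{m_h^2}{8\kappa_V^2v^2}\Big(H^2-\frac{v^2}{f^2}\Theta^2\Big)^2
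+\Lambda\sum_i\Big(\Phi_i^2-q_i\frac{w_i^2}{v^2}H^2-(1-q_i)\frac{w_i^2}{f^2}\Theta^2\Big)^2,\qquad\Lambda>0\,.
\label{construct}
\end{equation}
This is a non-negative quadratic form in $H^2$, $\Phi_i^2$ and $\Theta^2$, and the coefficient of $\Theta^4$ is positive. Completing the square in $\Theta^2$ turns it into
\begin{equation}
V=\frac32\xi^2\Big(\Theta^2-\sum_i\beta_i\Phi_i^2-\gamma H^2\Big)^2+V_4(H,\Phi)\,,\qquad V_4\ge0\,.
\end{equation}
By Eq.~\eqref{Theta}, this is a model of the form \eqref{L}.

In the gauge $\Theta=f$, the potential \eqref{construct} has a global minimum at $H=v$, $\Phi_i=w_i$. Its minimum at fixed $H$ lies on the line \eqref{valley}, where it equals Eq.~\eqref{Vsquare}. The other scalars become heavy for large $\Lambda$. As $\epsilon\to0$, Eq.~\eqref{exact} returns the prescribed $\kappa_V$ and $P_i$, and hence the prescribed $I(y)$. The equation $dy/d\sigma=I^{-1/2}$ with $y(0)=0$ has a unique solution, so $y(h)$ is reproduced too. A vanishing $q_i$ is obtained as the limit $q_i\to0$ at fixed $P_i$, in which $w_i/v\to\infty$. This completes the proof.

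The condition on ${\cal H}_0$ is $\kappa_V\le1$. For ${\cal H}_1$ we use the identity
\begin{equation}
\nu_0\nu_2-\nu_1^2=(1-\kappa_V^2)(M_2-M_1^2)-\kappa_V^2(1-M_1)^2\,.
\end{equation}
With Eq.~\eqref{kM}, and for $\kappa_V<1$, the condition $\det{\cal H}_1\ge0$ becomes
\begin{equation}
\boxed{\;\kappa_{4h}\le\kappa_{3h}^2-\frac{16}{3}\,\frac{(\kappa_V^2-\kappa_{2V})^2}{1-\kappa_V^2}\,.\;}
\label{k4}
\end{equation}
Several comments follow.
\begin{itemize}
\item One singlet saturates Eq.~\eqref{k4}. In that case Eqs.~\eqref{sumrule} and \eqref{k4} can be checked against the explicit coefficients in Eq.~(38) of Ref.~\cite{Buchalla}, and they agree. A strict inequality requires at least two singlets.

\item A measure on two points can have any mean and any positive variance. Two singlets therefore realize every smaller value of $\kappa_{4h}$. For $N\ge2$ and $0<\kappa_V<1$, Eqs.~\eqref{sumrule} and \eqref{k4} describe the whole allowed region of $(\kappa_V,\kappa_{2V},\kappa_{3h},\kappa_{4h})$.

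\item The right side of Eq.~\eqref{k4} equals $\kappa_{3h}^2-C(\kappa_{3h}-\kappa_V)^2$, where $C=16\kappa_V^2/[3(1-\kappa_V^2)]$. For $C>1$ its maximum over $\kappa_{3h}$ is $\kappa_V^2C/(C-1)$. Since $16\kappa_V^4-19\kappa_V^2+3=(16\kappa_V^2-3)(\kappa_V^2-1)$, we obtain
\begin{equation}
\kappa_{4h}\le\frac{16\kappa_V^4}{19\kappa_V^2-3}\le1\qquad\text{for }\kappa_V^2\ge\frac3{16}\,.
\end{equation}
Ref.~\cite{WuYan} reported a quartic coupling below the SM value in its two scenarios. We see that it cannot exceed that value for any $N$ and any parameters allowed by Eq.~\eqref{limit}.

\item The dilaton of a nearly marginal conformal sector, with decay constant $f_d$, has $\kappa_V=v/f_d$, $\kappa_{2V}=\kappa_V^2$, $\kappa_{3h}=\frac53\kappa_V$ and $\kappa_{4h}=\frac{11}3\kappa_V^2$ \cite{GGS}. It violates both Eq.~\eqref{sumrule} and Eq.~\eqref{k4}, so no number of heavy singlets in our class can imitate it.

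\item Moment problems also appear in dispersive positivity bounds on two-to-two amplitudes \cite{Moments,EFThedron,Chang}. The moments here are of a different kind. They are graded by the number of Higgs legs at two-derivative order, and their positivity comes from that of the kinetic terms.
\end{itemize}

Finally we compute the correction to Eq.~\eqref{sumrule} for finite scalar masses. Take $\xi$ finite, $\zeta=1$ and $0<w_i\ll f$, and write $x_0=H$, $w_0=v$, $x_i=\Phi_i$. After $u$ is eliminated, the kinetic terms are canonical and
\begin{equation}
V=V_{\min}+\frac14\sum_{j,k=0}^N\lambda_{jk}(x_j^2-w_j^2)(x_k^2-w_k^2)\,.
\end{equation}
The mass matrix is ${\cal M}^2_{jk}=2\lambda_{jk}w_jw_k$. With $\delta_j=x_j-w_j$, the cubic part of $V$ is $\frac12\sum_j({\cal M}^2\delta)_j\,\delta_j^2/w_j$. Let $O_{aj}$ be the orthogonal matrix of mass eigenvectors, so that $O_{h0}=\kappa_V$. The third derivatives of $V$ are then
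\begin{equation}
g_{hha}=(m_a^2+2m_h^2)\sum_j\frac{O_{hj}^2O_{aj}}{w_j}\,,
\end{equation}
as is known for two singlets \cite{Robens}. The case $a=h$, where $g_{hhh}=3m_h^2\kappa_{3h}/v$, shows that Eq.~\eqref{k3} holds for any mass of the second scalar, with ${\rm sgn}(q)$ replaced by the sign of $O_{h1}$.

Define $r_a=v\,O_{a0}\sum_jO_{hj}^2O_{aj}/w_j$. Then $r_h=\kappa_V\kappa_{3h}$, and orthogonality gives $\sum_ar_a=\kappa_V^2$. In $VV\to hh$ at squared energy $\hat s$, the contact vertex and the exchange of the other scalars combine into the effective coupling
\begin{equation}
\kappa_{2V}(\hat s)=\kappa_V^2+\sum_{a\ne h}r_a\frac{m_a^2+2m_h^2}{\hat s-m_a^2}
=\kappa_V\kappa_{3h}-(\hat s+2m_h^2)\sum_{a\ne h}\frac{r_a}{m_a^2-\hat s}\,.
\end{equation}
For the full Lagrangian of Ref.~\cite{WuYan} the sum has one term, with $r_2=\kappa_V(\kappa_V-\kappa_{3h})$. The tree amplitude for pair production is then fixed by $\kappa_V$, $\kappa_{3h}$ and the mass of the second scalar.

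\section{Discussion and Conclusions}

We have shown that in the Weyl gauge models \eqref{L} the doublet fraction of $H_{125}$ equals $\kappa_V^2$, up to terms of order $v/M_P$. Run 2 data therefore exclude a dilaton-dominant $H_{125}$ without input from the HL-LHC. This holds in the trigonometric and both hyperbolic scenarios, with or without the $\hat R^2$ term, and for any number of singlets. A singlet VEV below $v$ remains allowed, but it does not make $H_{125}$ a dilaton.

Multi-Higgs production can test the structure of these models. For even Lagrangians with heavy extra scalars, Eq.~\eqref{Vsquare} and the Hankel conditions are the complete set of tree-level constraints. A violation of $\kappa_{2V}=\kappa_V\kappa_{3h}$ would exclude the whole class, and the rank of the Hankel matrices gives the least number of singlets required.

The results have the following limits. They are derived at tree level, as are those of Ref.~\cite{WuYan}. The construction in Eq.~\eqref{construct} can require large quartic couplings, so imposing perturbativity would remove part of the allowed region while leaving the necessary conditions unchanged. For $N\ge2$ with terms odd in individual singlets, Eq.~\eqref{main} still holds, but the results of Sections III and V need not. Equation~\eqref{main} itself assumes one elementary doublet and $\zeta\ge0$. It does not constrain theories in which a strong sector breaks the electroweak symmetry and the $W$ mass is proportional to the dilaton field \cite{GGS}.

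\begin{thebibliography}{99}

\bibitem{discovery} ATLAS Collaboration, Phys. Lett. B \textbf{716}, 1 (2012); CMS Collaboration, Phys. Lett. B \textbf{716}, 30 (2012).

\bibitem{Weyl} H.~Weyl, Sitzungsber. Preuss. Akad. Wiss. Berlin \textbf{1918}, 465 (1918).

\bibitem{Dirac} P.~A.~M.~Dirac, Proc. Roy. Soc. Lond. A \textbf{333}, 403 (1973).

\bibitem{Cheng} H.~Cheng, Phys. Rev. Lett. \textbf{61}, 2182 (1988).

\bibitem{Nishino} H.~Nishino and S.~Rajpoot, Phys. Rev. D \textbf{79}, 125025 (2009), arXiv:0906.4778.

\bibitem{GhilenceaLee} D.~M.~Ghilencea and H.~M.~Lee, Phys. Rev. D \textbf{99}, 115007 (2019), arXiv:1809.09174.

\bibitem{Ghilencea1} D.~M.~Ghilencea, ``Spontaneous breaking of Weyl quadratic gravity to Einstein action and Higgs potential,'' JHEP \textbf{03}, 049 (2019), arXiv:1812.08613.

\bibitem{Ghilencea2} D.~M.~Ghilencea, ``Standard Model in Weyl conformal geometry,'' Eur. Phys. J. C \textbf{82}, 23 (2022), arXiv:2104.15118.

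\bibitem{TangWu} Y.~Tang and Y.-L.~Wu, ``Weyl scaling invariant $R^2$ gravity for inflation and dark matter,'' arXiv:2006.02811.

\bibitem{WuYan} J.~E.~Wu and Q.~S.~Yan, ``Confront a dilaton model with the LHC measurements,'' arXiv:2501.07820.

\bibitem{Hybrid} J.~Wu, M.~Huang, Q.-S.~Yan and H.-X.~Zhang, ``From CMB to LHC: A hybrid inflation model with gauged scale symmetry,'' arXiv:2609.14318.

\bibitem{Buchalla} G.~Buchalla, O.~Cat\`a, A.~Celis and C.~Krause, ``Standard Model extended by a heavy singlet: linear vs. nonlinear EFT,'' arXiv:1608.03564.

\bibitem{Dawson} S.~Dawson, D.~Fontes, C.~Quezada-Calonge and J.~J.~Sanz-Cillero, ``Is the HEFT matching unique?,'' arXiv:2311.16897.

\bibitem{Ge} Z.~Ge, H.~Song and X.~Wan, ``Establishing the primary HEFT as a precision benchmark for UV-HEFT matching,'' arXiv:2602.14418.

\bibitem{Dittmaier} S.~Dittmaier, S.~Schuhmacher and M.~Stahlhofen, ``Integrating out a heavy Higgs singlet: on the edge between SMEFT and HEFT,'' arXiv:2604.01125.

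\bibitem{AJM} R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, ``Geometry of the scalar sector,'' arXiv:1605.03602.

\bibitem{Cohen} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Is SMEFT enough?,'' arXiv:2008.08597.

\bibitem{Hayashi} K.~Hayashi and T.~Kugo, Prog. Theor. Phys. \textbf{61}, 334 (1979).

\bibitem{MCHM} K.~Agashe, R.~Contino and A.~Pomarol, ``The minimal composite Higgs model,'' arXiv:hep-ph/0412089; R.~Contino, C.~Grojean, M.~Moretti, F.~Piccinini and R.~Rattazzi, ``Strong double Higgs production at the LHC,'' arXiv:1002.1011.

\bibitem{ATLAS26} ATLAS Collaboration, ``Combination of Higgs boson measurements at $\sqrt s=13$ TeV and their interpretations by the ATLAS experiment,'' arXiv:2608.07332.

\bibitem{ATLAS22} ATLAS Collaboration, Nature \textbf{607}, 52 (2022), arXiv:2207.00092.

\bibitem{HL} ATLAS and CMS Collaborations, ``Highlights of the HL-LHC physics projections by ATLAS and CMS,'' arXiv:2504.00672.

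\bibitem{HH} ATLAS and CMS Collaborations, ``Combination of ATLAS and CMS searches for Higgs boson pair production at $\sqrt s=13$ TeV,'' arXiv:2602.23991.

\bibitem{Schmudgen} K.~Schm\"udgen, \emph{The Moment Problem} (Springer, 2017), Chap.~3.

\bibitem{GGS} W.~D.~Goldberger, B.~Grinstein and W.~Skiba, Phys. Rev. Lett. \textbf{100}, 111802 (2008), arXiv:0708.1463.

\bibitem{Moments} B.~Bellazzini, J.~Elias Mir\'o, R.~Rattazzi, M.~Riembau and F.~Riva, ``Positive moments for scattering amplitudes,'' arXiv:2011.00037.

\bibitem{EFThedron} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, ``The EFT-hedron,'' arXiv:2012.15849.

\bibitem{Chang} F.-M.~Chang, S.-L.~Wan and S.-Y.~Zhou, ``Moment bounds and UV reconstruction from curved positivity cones,'' arXiv:2611.26692.

\bibitem{Robens} T.~Robens, T.~Stefaniak and J.~Wittbrodt, ``Two-real-scalar-singlet extension of the SM: LHC phenomenology and benchmark scenarios,'' arXiv:1908.08554.

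\end{thebibliography}

\end{document}
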